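\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Ab}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
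\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convolution Equations On Symmetric Spaces]{Convolution Equations for Distributions on Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type and let $\mu\in\E'(X)$ be $K$-invariant. We prove that $c_\mu\colon S\mapsto S*\mu$ maps $\D'(X)$ onto $\D'(X)$ if and only if the spherical Fourier transform $\widetilde\mu$ is slowly decreasing. This answers a question of Gonzalez, Wang and Kakehi. We also extend their criterion for smooth solvability to all convex domains in $X$, and show that every nonzero invariant differential operator is surjective on the distributions of any convex domain. The proofs rest on analogues for $X$ of the Titchmarsh--Lions theorem on supports and of H\"ormander's theorem on singular supports.
\end{abstract}

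\maketitle

\section{Invertible Distributions}

In 1960, Ehrenpreis determined the distributions $\mu\in\E'(\rr^n)$ for which the equation $S*\mu=T$ can always be solved. His answer is a lower bound for the Fourier transform $\mu^*$. An entire function $F$ on $\cc^n$ is called \emph{slowly decreasing} if there is a $C>0$ such that
\[
\sup\{|F(\zeta)| : \|\zeta-\xi\|<C\log(2+\|\xi\|)\}>(C+\|\xi\|)^{-C},\qquad \xi\in\rr^n,
\]
and $\mu$ is called \emph{invertible} if $\mu^*$ has this property. Write $c_\mu$ for convolution with $\mu$.

\begin{theorem}[\cite{Ehr}]\label{T:ehr}
Each of the following is equivalent to the invertibility of $\mu\in\E'(\rr^n)$: $c_\mu$ is surjective on $\E(\rr^n)$; $c_\mu$ is surjective on $\D'(\rr^n)$; $c_\mu$ has a fundamental solution; $c_\mu$ is a homeomorphism of $\D(\rr^n)$ onto its range.
\end{theorem}

H\"ormander \cite{Ho62} explained the difference between the first two conditions. To solve the equation in $\E$, one has to bound the support of a compactly supported distribution $u$ in terms of that of $u*\mu$. To solve it in $\D'$, one has to do the same for singular supports. The relevant bounds are the following, where $\ch$ stands for the closed convex hull.

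\begin{theorem}[Titchmarsh--Lions, H\"ormander; see {\cite[\S4.3]{Ho1}, \cite[\S16.3]{Ho2}}]\label{T:euclid}
If $u,\mu\in\E'(\rr^n)$, then $\ch\supp(u*\mu)=\ch\supp u+\ch\supp\mu$. If $\mu$ is invertible, then
\[
\ssupp u\subset \ch\ssupp(u*\mu)-\ch\ssupp\mu .
\]
\end{theorem}

On a symmetric space $X=G/K$ of the noncompact type, the parts of Theorem \ref{T:ehr} concerning smooth functions and fundamental solutions were established in \cite{CGK} and \cite{GWK}. Surjectivity on $\D'(X)$ was left open in \cite{GWK}, even for differential operators. Our purpose is to prove both of the theorems above in full on $X$, with convexity understood in the geodesic sense and with no invariance assumed of $u$. The precise statements, and a discussion of earlier work, are in Section \ref{S:main}.

\section{Notation and Preliminaries}

\subsection{Horocyclic Coordinates}
Our general references are \cite{GGA,GASS}. Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, $X=G/K$ and $o=eK$. The Killing form gives the distance $d$ on $X$. We fix an Iwasawa decomposition $G=N\exp(\fa)K$, with positive roots $\Sigma^+$, simple roots $\Pi$, root spaces $\mathfrak g_\alpha$, Weyl group $W$, and weighted half sum of positive roots $\rho$. The height of a sum $\nu$ of positive roots is written $\hgt\nu$. The inner product on $\fa^*$ is extended bilinearly to $\fa^*_\cc$, and $\zeta^2=\langle\zeta,\zeta\rangle$. For $\eta\in\fa^*$, the dual vector is $H_\eta\in\fa$.

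Define $A\colon X\to\fa$ by $A(n\exp H\cdot o)=H$. This map does not increase distances, and $A(n\exp H\cdot x)=H+A(x)$. Put
\[
e_\zeta(x)=e^{(\zeta+\rho)(A(x))},\qquad \zeta\in\fa^*_\cc .
\]
If $q$ is a function on $N$, viewed as a function of $x=n\exp H\cdot o$, then the Laplace--Beltrami operator satisfies
\begin{equation}\label{E:lap}
(\Delta+\rho^2)(q\,e_\zeta)=\zeta^2\,q\,e_\zeta+\sum_{\alpha\in\Sigma^+}(\Delta_\alpha q)\,e_{\zeta+2\alpha}.
\end{equation}
Here $\Delta_\alpha$ is the sum of the squares of the left invariant vector fields on $N$ given by an orthonormal basis of $\mathfrak g_\alpha$.

\subsection{Convolutions and Fourier Transforms}
Let $\E'_K(X)$ be the space of $K$-invariant distributions of compact support. For $\mu\in\E'_K(X)$, let $\check\mu$ be its image under inversion in $G$. The operator $c_\mu u=u*\mu$ commutes with $G$ and with $\Delta$. Its adjoint is $c_{\check\mu}$, and
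\begin{equation}\label{E:conv}
\psi*\check\mu\,(g\cdot o)=\int_X\psi(g\cdot x)\,d\mu(x),\qquad\psi\in\E(X).
\end{equation}
The Fourier transform of $f\in\D(X)$ is $\widetilde f(\lambda,k)=\int f(x)\,e_{-i\lambda}(k^{-1}x)\,dx$. With a suitable normalization,
\begin{equation}\label{E:inv}
f(x)=\int_{\fa^*_+}\int_K\widetilde f(\lambda,k)\,e_{i\lambda}(k^{-1}x)\,dk\,|\mathbf c(\lambda)|^{-2}\,d\lambda,
\end{equation}
where $\fa_+^*$ is the closed positive chamber and $|\mathbf c|^{-2}$ has polynomial growth.

The spherical Fourier transform of $\mu$ is $\widetilde\mu(\lambda)=\mu(e_{-i\lambda})$, and that of $\check\mu$ is $\widetilde\mu(-\lambda)$. We call $\mu$ \emph{invertible} if $\widetilde\mu$ is slowly decreasing. The Abel transform is defined by $\Ab\mu(F)=\mu(e^{\rho(A)}F(A))$. By the Paley--Wiener theorem, $\Ab$ is an isomorphism of convolution algebras from $\E'_K(X)$ onto the $W$-invariant part of $\E'(\fa)$. It matches smooth functions with smooth functions, and $\mu$ is supported in the closed ball of radius $r$ about $o$ if and only if $\Ab\mu$ is supported in the closed ball of radius $r$ about $0$.

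It will be convenient to write
\[
m(\zeta)=\widetilde\mu(i\zeta)=\mu(e_\zeta)=\Ab\mu(e^\zeta),\qquad h(\eta)=\max_{\supp\Ab\mu}\eta .
\]
If $\mu\ne0$, the Euclidean theory (\cite[\S7.3]{Ho1}, \cite[\S\S16.2--16.3]{Ho2}) gives
\begin{gather}
|m(\zeta)|\le C(1+\|\zeta\|)^Ce^{h(\re\zeta)},\label{E:PW}\\
t^{-1}\log|m(t\zeta)|\to h(\re\zeta)\quad\text{in }L^1_{\rm loc}(\fa^*_\cc)\text{ as }t\to+\infty.\label{E:ind}
\end{gather}

\subsection{Convex Sets}
A subset of $X$ is \emph{convex} if it contains the geodesic segment between any two of its points. Closed metric neighborhoods of convex sets are convex. In particular, the closed convex hull $\ch E$ of a compact set is compact. For $E\subset X$ and a $K$-invariant set $B\subset X$, let
\[
E\cdot B=\bigcup_{g\cdot o\in E}g\cdot B,\qquad B^\vee=\{g^{-1}\cdot o: g\cdot o\in B\}.
\]
Thus $\supp(u*\mu)\subset\supp u\cdot\supp\mu$, and $g\cdot o\in E\cdot B^\vee$ if and only if $g\cdot B$ meets $E$. A $K$-invariant compact convex set has the form $K\exp\fb\cdot o$, with $\fb\subset\fa$ compact, convex and $W$-invariant. For any such $\fb$, Kostant's convexity theorem \cite{Kos} gives
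\begin{equation}\label{E:kostant}
A(K\exp\fb\cdot o)=\fb .
\end{equation}

The next lemma is a Riemannian form of Oka's lemma. We include the usual second variation argument.

\begin{lemma}\label{L:oka}
If $\Omega\subset X$ is open and convex and $E\subset\Omega$ is compact, then $\ch E\subset\Omega$.
\end{lemma}
\begin{proof}
Assume $\Omega\neq X$, let $\delta(x)=d(x,X\setminus\Omega)$, and let $-\kappa<0$ be a lower bound for the curvature. It is enough to show that $\kappa\,d(o,\cdot)^2-\log\delta$ is convex on $\Omega$, since its sublevel sets are compact.

Let $\gamma$ be a unit speed geodesic with $x=\gamma(0)\in\Omega$. Put $r=\delta(x)$, and let $\sigma\colon[0,r]\to X$ be a geodesic from a nearest point $p\notin\Omega$ to $x$. Geodesics through $p$ orthogonal to $\sigma$ miss $\Omega$. Otherwise a nearby geodesic through $p$ would meet $\Omega$ on one side of $p$ and the open ball $B_r(x)\subset\Omega$ on the other, forcing $p\in\Omega$.

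Write $\gamma'(0)=a\sigma'(r)+V(r)$, with $V$ parallel along $\sigma$ and normal to it. The curve
\[
\tau\mapsto\exp_{\sigma(\tau)}\big(s(a\tau r^{-1}\sigma'(\tau)+V(\tau))\big),\qquad 0\le\tau\le r,
\]
joins a point outside $\Omega$ to $\gamma(s)$. Its length $l(s)$ is therefore at least $\delta(\gamma(s))$, with equality at $s=0$. The second variation formula gives $l''(0)\le\kappa r$, so $(-\log l)''(0)\ge-\kappa$. Since $d(o,\gamma(s))^2$ has second derivative at least $2$, convexity follows.
\end{proof}

\subsection{Subharmonic Functions}
We record two standard estimates.

\begin{lemma}\label{L:div}
Let $F_1,F_2$ be holomorphic in the ball $\|\zeta-\zeta_0\|<r$ in $\cc^n$, with $|F_1F_2|\le e^{a}$, $|F_2|\le e^{b}$ and $|F_2(\zeta_0)|\ge e^{b_0}$. If $\|\zeta-\zeta_0\|\le sr$ and $s\le1/2$, then
\[
\log|F_1(\zeta)|\le a-b_0+4s(b-b_0).
\]
\end{lemma}
\begin{proof}
Restrict to a complex line through $\zeta_0$ and $\zeta$, and let $U$ be the least harmonic majorant of $\log|F_2|$ on the resulting disc. Then $\log|F_1|\le a-U$, and Harnack's inequality gives $b-U(\zeta)\le\frac{1+s}{1-s}(b-b_0)$.
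\end{proof}

\begin{lemma}\label{L:hopf}
Given $0<c\le1$ and $0<r\le c/2$, there is a $c'>0$ with the following property. Let $U$ be subharmonic near the half disc $\{|z|\le2,\ \re z\ge0\}$ and nonpositive on it. Suppose that $U\le-1$ for $|z-z_0|\le r$, where $|z_0|\le1$ and $\re z_0\ge c$. Then $U(\sigma)\le-c'\sigma$ for $0<\sigma\le c/2$.
\end{lemma}
\begin{proof}
Green's function of the half disc with pole $z_0$ is bounded above on $|z-z_0|=r$. By Hopf's lemma, its value at $\sigma$ is at least a positive multiple of $\sigma$. Both bounds are uniform in $z_0$, and the maximum principle finishes the proof.
\end{proof}

\section{Convolution Equations on Noncompact Symmetric Spaces}\label{S:main}

Helgason proved that every nonzero invariant differential operator $D$ on $X$ has a fundamental solution \cite{He64} and is surjective on $\E(X)$ \cite{He73}. Christensen, Gonzalez and Kakehi \cite{CGK} extended the second result to $c_\mu$ for every invertible $\mu\in\E'_K(X)$. Gonzalez, Wang and Kakehi \cite{GWK} proved the converse. They also showed that invertibility is equivalent to the existence of a fundamental solution, and to surjectivity on the $K$-invariant distributions. Papageorgiou \cite{Pap} has studied the corresponding problem for smooth functions on harmonic $NA$ groups.

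The equality $D\D'(X)=\D'(X)$ was asserted by Eguchi \cite{Egu}. As reported in \cite[\S6]{GWK}, his argument assumes that the range of the adjoint of $D$ in $\D(X)$ is an $LF$ space. The preprint \cite{Dan} makes the same assertion. Its last step checks that a subset of the range is open by intersecting it with the spaces of test functions supported in balls, and so relies on the same assumption. Our first main theorem settles the question for all convolution operators.

\begin{theorem}\label{T:main}
For $\mu\in\E'_K(X)$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\widetilde\mu$ is slowly decreasing.
\item $c_\mu\E(X)=\E(X)$.
\item $c_\mu\D'(X)=\D'(X)$.
\item $S*\mu=\delta_o$ for some $S\in\D'(X)$.
\item $c_\mu$ is a homeomorphism of $\D(X)$ onto its range, the range having the topology induced by $\D(X)$.
\end{enumerate}
\end{theorem}

The equivalence of (a), (b) and (d) is \cite[Theorem 5.1]{CGK} together with \cite[Theorems 3.1 and 6.7]{GWK}. What is new is that these imply (c) and (e).

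For an open set $\Omega\subset X$, let $\Omega_\mu=\{g\cdot o: g\cdot\supp\check\mu\subset\Omega\}$. By \eqref{E:conv}, $c_\mu$ maps $\E(\Omega)$ into $\E(\Omega_\mu)$. The main theorem of \cite{GWK} is contained in the case $\Omega=X$ of our second result.

\begin{theorem}\label{T:domains}
Let $\Omega\subset X$ be open and convex.
\begin{enumerate}[(a)]
\item Let $\mu\in\E'_K(X)$, with $\Omega_\mu\ne\emptyset$. Then $c_\mu\E(\Omega)=\E(\Omega_\mu)$ if and only if $\widetilde\mu$ is slowly decreasing.
\item If $D\ne0$ is an invariant differential operator, then $D\E(\Omega)=\E(\Omega)$ and $D\D'(\Omega)=\D'(\Omega)$.
\end{enumerate}
\end{theorem}

Both theorems will be derived from the following counterparts of Theorem \ref{T:euclid}.

\begin{theorem}\label{T:supp}
If $u\in\E'(X)$ and $\mu\in\E'_K(X)$, then
\[
\ch\supp(u*\mu)=\ch(\supp u\cdot\supp\mu).
\]
\end{theorem}

\begin{theorem}\label{T:sing}
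If $u\in\E'(X)$ and $\mu\in\E'_K(X)$ is invertible, then
\[
\ssupp u\subset\big(\ch\ssupp(u*\mu)\big)\cdot\big(\ch\ssupp\mu\big)^\vee .
\]
In particular, $u$ is smooth if $u*\mu$ is smooth.
\end{theorem}

A nonzero invariant differential operator is of the form $c_\mu$, with $\supp\mu=\{o\}$ and $\widetilde\mu$ a nonzero polynomial. Such a $\mu$ is invertible, so we obtain the following.

\begin{corollary}\label{C:D}
If $D\ne0$ is an invariant differential operator and $u\in\E'(X)$, then $\ch\supp Du=\ch\supp u$ and $\ch\ssupp Du=\ch\ssupp u$.
\end{corollary}

For balls, the statement about supports goes back to \cite{He73}. Related support theorems can be found in \cite{BS,OP,Kui}. The closest earlier result on singular supports known to us is Dadok's Paley--Wiener theorem \cite{Dad}, which concerns $K$-finite distributions.

The main difficulty is that the plane waves $e_{i\lambda}(k^{-1}x)$ behave very differently when $\lambda$ is near a chamber wall, since singularities can then spread along totally geodesic submanifolds which are not flat. We handle this by following a sequence of frequencies $\lambda_j$ and attaching to it a compact set, in the manner of H\"ormander's analysis of singular supports \cite{Ho63} and Martineau's theory of carriers (see \cite[\S9.1]{Ho1}). This is done in Section \ref{S:car}. In Section \ref{S:eig}, a recursion of Harish-Chandra's type expands polynomial multiples of a plane wave in eigenfunctions, on which one can divide by $\widetilde\mu$. Section \ref{S:key} combines this with a Phragm\'en--Lindel\"of argument like the one behind Kashiwara's watermelon theorem (see \cite[\S9.6]{Ho1}). The theorems are then proved in Sections \ref{S:supp} and \ref{S:surj}.

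\section{Carriers of Sequences of Distributions}\label{S:car}

Fix a sequence of positive numbers $t_j\to\infty$, and identify $X$ with a Euclidean space $\fs$ by a global real analytic chart. Complex neighborhoods are taken in $\fs_\cc$.

A sequence $\phi=(\phi_j)$ of functions on $X$ is a \emph{test sequence} if every compact set has a complex neighborhood $\mathcal U$ to which all the $\phi_j$ extend holomorphically, with $\sup_{\mathcal U}|\phi_j|\le e^{O(t_j)}$. For a compact set $E$, and a sequence $v=(v_j)$ in $\E'(X)$, put
\[
[\phi]_E=\inf_{\mathcal U\supset E}\ \limsup_{j\to\infty}\frac1{t_j}\log\sup_{\mathcal U}|\phi_j|,\qquad
[v,\phi]=\limsup_{j\to\infty}\frac1{t_j}\log|v_j(\phi_j)|,
\]
with $[\phi]_\emptyset=-\infty$. We say that $E$ is a \emph{carrier} of $v$ if
\begin{equation}\label{E:carrier}
[v,\phi]\le[\phi]_E\qquad\text{for all test sequences }\phi .
\end{equation}

These notions do not depend on the chart, because analytic changes of variables extend to complex neighborhoods. If $t_j$ is replaced by $Mt_j$, where $M>0$, then both sides of \eqref{E:carrier} are divided by $M$, while test sequences and carriers are unchanged. We will often use \eqref{E:carrier} for functions which depend on parameters. An asymptotic bound that holds for every sequence of values of the parameters holds uniformly in them, as one sees by choosing nearly extremal values for each $j$.

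Let $\gamma_s(y)=(s/\pi)^{\dim\fs/2}e^{-s\langle y,y\rangle}$. For a measurable set $V\subset\fs$, the \emph{cutoff for $V$ of strength $\kappa$} is the sequence of Euclidean convolutions $\chi_j=1_V*\gamma_{\kappa t_j}$. These functions are entire, and estimating the Gaussian integral gives $|\chi_j(y)|\le e^{\kappa t_j\|\im y\|^2}$ and
\begin{equation}\label{E:cutoff}
[\chi]_E\le-\tfrac\kappa2\dist(E,V)^2,\qquad[1-\chi]_E\le-\tfrac\kappa2\dist(E,\fs\setminus V)^2,
\end{equation}
where $\dist$ is the Euclidean distance. By a \emph{polynomial test sequence} we mean a sequence of polynomials on $\fs$ with degrees $O(t_j)$ and coefficients bounded by $e^{O(t_j)}$.

\begin{lemma}\label{L:car}
\begin{enumerate}[(a)]
\item If $v$ has a carrier, then it has a smallest one, denoted $\car v$.
\item If $v_j=u$ for all $j$, then $\car v=\supp u$.
\item Given a test sequence $\phi$, a closed cube $Q$ and $L>0$, there is a polynomial test sequence $P$ with $[\phi-P]_Q\le-L$. If $\phi$ depends on only some of the coordinates, $P$ can be taken to depend on the same ones.
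\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $E$ and $F$ be carriers, and let $a>[\phi]_{E\cap F}$. Choose a bounded open set $U\supset E\cap F$ with $[\phi]_{\overline U}<a$, and a compact neighborhood $V$ of $F\setminus U$ disjoint from $E\setminus U$. If $\chi$ is a cutoff for $V$ of large strength, then $[\chi\phi]_E\le a$ and $[(1-\chi)\phi]_F\le a$ by \eqref{E:cutoff}. Hence $[v,\phi]\le a$, and $E\cap F$ is a carrier. Every neighborhood of the intersection of all carriers contains a finite intersection of them, so this intersection is a carrier too.

(b) Cauchy's estimates show that $\supp u$ is a carrier. Let $E$ be any carrier and $f\in\D(X\setminus E)$. The test sequence $\phi_j=f*\gamma_{t_j}$ converges to $f$ in $\E(X)$ and has $[\phi]_E<0$. Thus $u(f)=0$.

(c) The $\phi_j$ are holomorphic and bounded by $e^{O(t_j)}$ on a fixed product of ellipses around $Q$. Their Chebyshev expansions therefore converge geometrically on a smaller such product. Truncate these expansions at degree $Mt_j$, with $M$ large.
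\end{proof}

\section{Expansions in Eigenfunctions}\label{S:eig}

Fix $\Theta\subset\Pi$. We call a positive root \emph{tangential} if it is in the span of $\Theta$, and \emph{transversal} otherwise. Let $\fn''$ and $\fn'$ be the sums of the tangential and the transversal root spaces, respectively. From now on we take $\fs=\fn'\oplus\fn''\oplus\fa$, with the chart
\[
y=(y',y'',H)\mapsto\exp y'\,\exp y''\,\exp H\cdot o,
\]
and with linear coordinates $y_i$ coming from orthonormal bases of the root spaces and of $\fa$. Thus $A=H$ in this chart.

The set $Y=\{y'=0\}$ is the orbit through $o$ of the Levi subgroup $L_\Theta$. It is totally geodesic, and $Y=K_\Theta\exp\fa\cdot o$, where $K_\Theta=K\cap L_\Theta$. If $\lambda\in\fa^*$ is orthogonal to $\Theta$, then $\lambda(A)$ is $K_\Theta$-invariant.

In this section and the next, $\lambda_j\in\fa^*$ is a sequence such that, for some numbers $\Lambda_j$,
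\begin{equation}\label{E:lambda}
\begin{gathered}
\langle\lambda_j,\alpha\rangle=0\quad(\alpha\in\Theta),\qquad\langle\lambda_j,\alpha\rangle\ge\Lambda_j\quad(\alpha\in\Pi\setminus\Theta),\\
\Lambda_j/t_j\to\infty,\qquad\log(2+\|\lambda_j\|)=o(t_j).
\end{gathered}
\end{equation}
We also fix a unit vector $\eta\in\fa^*$ with $\langle\eta,\alpha\rangle>0$ for $\alpha\in\Theta$, a number $c\in(0,1]$, and a cube $Q=\{|y_i|\le R\}$ with $R\ge1$. The index $j$ will often be dropped from $t_j$, $\Lambda_j$ and the members of test sequences.

\begin{lemma}\label{L:eig}
There is a $\delta_0>0$, depending only on $X,\Theta,\eta,c$ and $R$, with the following property. Let $0<\delta\le\delta_0$, and let $\eps>0$ be sufficiently small in terms of $\delta$ and $X$. Let $|z_j|\le1$ and $\re z_j\ge c$. Let $q_j=g_j(y')\,(y'')^{\beta_j}$, where $g$ is a polynomial test sequence and $|\beta_j|\le\eps t_j$. Then for large $j$, and for $\zeta$ in the ball $\|\zeta-i\lambda_j-t_jz_j\eta\|<\delta_0t_j$, we can write
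\[
q\,e_\zeta=\sum_{\hgt\nu\le\delta t}\psi_{\nu,\zeta}+\psi_{\infty,\zeta},
\]
where $\nu$ runs over sums of positive roots (including $0$), in such a way that:
\begin{enumerate}[(i)]
\item $\psi_{\nu,\zeta}$ is holomorphic in $\zeta$, and $\psi_{\nu,\zeta}*\check\mu=m(\zeta+\nu)\,\psi_{\nu,\zeta}$ for all $\mu\in\E'_K(X)$.
\item For any choice of $\nu$ and $\zeta$ depending on $j$, the quotients $\psi_{\nu,\zeta}/e_\zeta$ and $\psi_{\infty,\zeta}/e_\zeta$ are test sequences, and for compact $E\subset Q$,
\[
[\psi_{\nu,\zeta}/e_\zeta]_E\le[g]_E+\eps\log(R+2),\qquad[\psi_{\infty,\zeta}/e_\zeta]_Q=-\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a lower bound for differences of eigenvalues. Let $\ell(z)=\re z+\frac c2\im z$, so that $c/2\le\ell(z_j)\le2$. If $\zeta$ is in the ball and $\hgt\nu\le\delta_0t$, then
\[
\ell(\langle\alpha,\zeta+\nu\rangle)=\tfrac c2\langle\alpha,\lambda_j\rangle+t\,\ell(z_j)\langle\alpha,\eta\rangle+O(\delta_0t),\qquad\alpha\in\Sigma^+.
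\]
There is thus a $c_1>0$ such that, for all small $\delta_0$ and large $j$, this is at least $c_1t$ for tangential $\alpha$ and at least $c_1\Lambda$ for transversal $\alpha$. If $\sigma$ is a sum of $n$ tangential and $n'$ transversal roots, we apply $\ell$ to $\sigma^2+2\langle\sigma,\zeta+\nu\rangle$ and obtain
\begin{equation}\label{E:gap}
|(\zeta+\nu+\sigma)^2-(\zeta+\nu)^2|\ge c_1(nt+n'\Lambda).
\end{equation}

For a word $\omega=(\alpha_1,\dots,\alpha_k)$ in the positive roots, possibly empty, put $\nu_l=2(\alpha_1+\dots+\alpha_l)$ for $0\le l\le k$, and $\Delta_\omega=\Delta_{\alpha_k}\cdots\Delta_{\alpha_1}$. If $0\le p\le k$ and $\hgt\nu_p\le\delta t$, let
\[
T_{\omega,p}=\frac{(\Delta_\omega q)\,e_{\zeta+\nu_k}}{\prod_{l\ne p}\big((\zeta+\nu_p)^2-(\zeta+\nu_l)^2\big)} .
\]
The denominator is nonzero by \eqref{E:gap}. Give each coordinate of $\mathfrak g_\alpha$ the weight $\hgt\alpha$. Every $\Delta_\alpha$ lowers the weighted degree of a polynomial, so $\Delta_\omega q=0$ unless $k=O(t)$. We define $\psi_{\nu,\zeta}$ to be the finite sum of all $T_{\omega,p}$ with $\nu_p=\nu$.

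If $k\ge1$ and $x_0,\dots,x_k$ are distinct, then $\sum_p\prod_{l\ne p}(x_p-x_l)^{-1}=0$. In the sum of all the $\psi_{\nu,\zeta}$, the terms belonging to a nonempty word with $\hgt\nu_k\le\delta t$ therefore cancel. The empty word gives $qe_\zeta$. Hence the expansion holds, with $-\psi_{\infty,\zeta}$ equal to the sum of the $T_{\omega,p}$ for which $\hgt\nu_k>\delta t$.

Let us prove (i). Put $\zeta'=\zeta+\nu$. If $\nu_p=\nu$, then \eqref{E:lap} gives
\begin{align*}
(\Delta+\rho^2-\zeta'^2)T_{\omega,p}={}&\big((\zeta+\nu_k)^2-\zeta'^2\big)T_{\omega,p}\\
&-\sum_\alpha\big((\zeta+\nu_k+2\alpha)^2-\zeta'^2\big)T_{\omega\alpha,p},
\end{align*}
where $\omega\alpha$ is $\omega$ followed by $\alpha$. The first term vanishes when $k=p$, and the others cancel in pairs on summation. So $(\Delta+\rho^2)\psi_{\nu,\zeta}=\zeta'^2\psi_{\nu,\zeta}$.

Now $\psi_{\nu,\zeta}$ is a finite sum $\sum_\sigma q_\sigma e_{\zeta'+\sigma}$, with polynomials $q_\sigma$ on $N$ and sums of positive roots $\sigma$. For any polynomial $q_0$ on $N$, \eqref{E:conv} gives
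\[
(q_0e_{\zeta'})*\check\mu\,(n\exp H\cdot o)=e^{(\zeta'+\rho)(H)}\int q_0\big(n\exp(e^{\operatorname{ad}H}\log n_x)\big)\,e_{\zeta'}(x)\,d\mu(x),
\]
where $n_x$ is the $N$-component of $x$. Expanding in powers of $\log n_x$, we see that this is $m(\zeta')q_0e_{\zeta'}$ plus finitely many terms of the above kind with $\sigma\ne0$. The same computation applies with $\zeta'+\sigma$ in place of $\zeta'$. Thus $\psi_{\nu,\zeta}*\check\mu-m(\zeta')\psi_{\nu,\zeta}$ contains only terms with $\sigma\ne0$. It is also an eigenfunction of $\Delta+\rho^2$ with eigenvalue $\zeta'^2$. If it were nonzero, applying \eqref{E:lap} to a term with $\sigma$ of least height would give $(\zeta'+\sigma)^2=\zeta'^2$, contrary to \eqref{E:gap}. This proves (i).

For (ii), suppose that $\omega$ has length $k$ and $b$ transversal letters. Move away from position $p$ in either direction. By \eqref{E:gap}, the $n$-th tangential letter that we pass contributes a factor of modulus at least $c_1nt$ to the denominator of $T_{\omega,p}$, and the $n$-th transversal letter contributes one of modulus at least $c_1n\Lambda$. A product of four factorials whose arguments add up to $k$ is at least $4^{-k}k!$. So the denominator has modulus at least
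\begin{equation}\label{E:den}
(c_1/4)^k\,k!\;t^{k-b}\Lambda^b .
\end{equation}

The left invariant vector fields on $N$ have polynomial coefficients. Since $\fn'$ is an ideal in $\fn'+\fn''$, those belonging to transversal roots differentiate only in $y'$. They raise the weighted degree in $y''$ by at most $h_0$, the largest height of a root. Those belonging to tangential roots involve only $y''$, and lower the weighted degree in $y''$. Consequently
\begin{equation}\label{E:count}
\Delta_\omega q\ne0\quad\Longrightarrow\quad k\le(1+h_0)(\eps t+b).
\end{equation}

Fix $0<s\le1$, and let $g^s(y')$ be the supremum of $|g|$ on the polydisc of radius $s$ about $y'$. Apply Cauchy's estimate once for each of the $2k$ vector fields in $\Delta_\omega$, each time shrinking the radius in $y'$ by $s/2k$ or the radius in $y''$ by $1/2k$. For complex $y$ with all $|y_i|\le R+1$, this yields
\[
|\Delta_\omega q(y)|\le(Ck)^{2k}s^{-2b}(R+2)^{\eps t}g^s(y').
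\]
On the same set $|e^{\nu_k(H)}|\le C^k$. Together with \eqref{E:den}, we get
\begin{equation}\label{E:term}
|T_{\omega,p}/e_\zeta|\le\Big(\frac{C_2k}t\Big)^k\Big(\frac t{s^2\Lambda}\Big)^b(R+2)^{\eps t}g^s(y'),
\end{equation}
where $C_2$ depends only on $X$, $c_1$ and $R$. There are at most $(2|\Sigma^+|)^k$ pairs $(\omega,p)$ of length $k$, and $k=O(t)$. Since \eqref{E:term} holds for any $R$ with a suitable $C_2$, the quotients in (ii) are test sequences.

Decrease $\delta_0$ so that $4|\Sigma^+|C_2\delta_0\le1$. Words with $\hgt\nu_k\le\delta t$ have $k\le\delta t$. For large $j$, their total contribution to \eqref{E:term} is at most $2(R+2)^{\eps t}g^s(y')$.

The remaining words have $k>\delta t/2h_0$. If $\eps\le\delta/(4h_0(1+h_0))$, then \eqref{E:count} shows that those with $\Delta_\omega q\ne0$ have $b\ge k/(2+2h_0)$. Since $k/t$ is bounded and $t/\Lambda\to0$, their total contribution is at most $(R+2)^{\eps t}g^s(y')\sum_{k>\delta t/2h_0}\theta_j^k$, where $\theta_j\to0$. This is $O(e^{-Lt})$ for every $L$. Letting $s\to0$ after $j\to\infty$, we obtain (ii).
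\end{proof}

\section{A Comparison Theorem for Carriers}\label{S:key}

We keep the notation of the previous section. The following proposition is the main step in the proofs of both Theorem \ref{T:supp} and Theorem \ref{T:sing}. The maximum over the empty set is $-\infty$.

\begin{proposition}\label{P:key}
Let $\mu\in\E'_K(X)$ and $u_j\in\E'(X)$. Assume \eqref{E:lambda}, and suppose that the sequences
\[
v_j=e^{i\lambda_j(A)}u_j,\qquad w_j=e^{i\lambda_j(A)}(u_j*\mu)
\]
have carriers. Let $a\in\rr$. Suppose that for each $M\ge1$ there are $z_j\in\cc$ and $\zeta_j\in\fa^*_\cc$ such that, for large $j$,
\begin{equation}\label{E:lower}
\begin{gathered}
|z_j|\le1,\qquad\re z_j\ge c,\qquad\zeta_j=i\lambda_j+Mt_jz_j\eta+o(t_j),\\
\log|m(\zeta_j)|\ge Mt_j\,a\re z_j-o(t_j).
\end{gathered}
\end{equation}
Then
\[
a+\max_{Y\cap\car v}\eta(A)\le\max_{Y\cap\car w}\eta(A).
\]
\end{proposition}

\begin{proof}
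Suppose not. Translating the $u_j$ by a fixed element of $\exp\fn''\exp\fa$ preserves $Y$, adds a constant to $\eta(A)$, and translates $v$ and $w$ up to factors of modulus one. So we may assume that, for some $\gamma>0$,
\begin{equation}\label{E:norm}
\begin{gathered}
o\in\car v,\qquad\eta(H)\le0\ \text{ on }Y\cap\car v,\\
\eta(H)<a-\gamma\ \text{ on }Y\cap\car w .
\end{gathered}
\end{equation}
Take $Q$ to contain both carriers. We will find an open neighborhood $V$ of $o$ such that $\car v\setminus V$ is still a carrier of $v$, which is impossible.

By Lemma \ref{L:car}(c), it suffices to check \eqref{E:carrier} for polynomial test sequences $\phi$. We will produce $V$ and $\kappa_0>0$, independent of $\phi$ and $M$, such that for large $M$,
\begin{equation}\label{E:goal}
[v,\phi]\le\max\big([\phi]_{\car v\setminus V},\,-\kappa_0\big)\qquad\text{at the scale }Mt_j .
\end{equation}
At the original scale, $-\kappa_0$ becomes $-M\kappa_0$, and letting $M\to\infty$ gives what we want. For the rest of the proof, we write $t=Mt_j$ and compute all brackets at this scale. Constants $C$ depend only on $X,\Theta,\eta,a,c,\mu$ and $R$.

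Let $R_1=\max_Q\|H\|$ and $L=2R_1+|a|+\gamma$. Let $r>0$ be so small that $\eta(H)\le a-\gamma$ on $\car w\cap\{\|y'\|\le r\}$. We will decrease $r$ once more in Step 2. By \eqref{E:cutoff} and Lemma \ref{L:car}(c), there is a polynomial test sequence $g=g(y')$ such that
\begin{equation}\label{E:g}
[g]_Q\le0,\qquad[g]_{Q\cap\{\|y'\|\ge r\}}\le-L,\qquad[1-g]_{Q\cap\{\|y'\|\le r/4\}}\le-L .
\end{equation}

\smallskip
\emph{Step 1: Division.} We claim that there are $\delta\in(0,c)$ and $\eps>0$, independent of $r$ and $M$, such that for large $j$,
\begin{equation}\label{E:step1}
\big|v_j\big(g\,y^\beta e^{zt\eta(H)}\big)\big|\le e^{-c\gamma t/2}\qquad\text{if }|\beta|\le\eps t\text{ and }|z-z_j|\le\delta/4 .
\end{equation}

First suppose that $y^\beta$ does not involve $H$. Apply Lemma \ref{L:eig} to $q=gy^\beta$, including the powers of $y'$ in the first factor. Let $0<\varrho\le\delta_0/4$, and take $\delta$ small compared with $\varrho$. If $\|\zeta-\zeta_j\|\le2\varrho t$ and $\hgt\nu\le\delta t$, then part (i) of the lemma gives
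\[
m(\zeta+\nu)\,u_j(\psi_{\nu,\zeta})=(u_j*\mu)(\psi_{\nu,\zeta})=w_j\big(e^{-i\lambda_j(H)}\psi_{\nu,\zeta}\big).
\]
Here $\zeta-i\lambda_j=tz_j\eta+O(\varrho t)$. We estimate the right hand side by \eqref{E:carrier} and part (ii) of the lemma. On the part of $\car w$ where $\|y'\|\le r$ we use $\eta(H)\le a-\gamma$, and on the rest we use $[g]\le-L$. This gives, uniformly,
\[
t^{-1}\log|m(\zeta+\nu)\,u_j(\psi_{\nu,\zeta})|\le(a-\gamma)\re z_j+C(\varrho+\eps)+o(1).
\]
For the same $\zeta$ and $\nu$ we have $|m(\zeta+\nu)|\le e^{Ct}$, by \eqref{E:PW} and \eqref{E:lambda}. At $\zeta=\zeta_j-\nu$ we have the lower bound \eqref{E:lower}. Lemma \ref{L:div}, applied to the ball with center $\zeta_j-\nu$ and radius $\varrho t$, therefore shows that
\[
t^{-1}\log|u_j(\psi_{\nu,\zeta})|\le-c\gamma+C(\varrho+\eps+\delta/\varrho)+o(1),\qquad\|\zeta-\zeta_j\|\le\delta t .
\]
Choose $\varrho$, then $\delta$, then $\eps$, so that $C(\varrho+\eps+\delta/\varrho)\le c\gamma/4$. There are $O(t^{\dim\fa})$ values of $\nu$, and $u_j(\psi_{\infty,\zeta})=v_j(e^{-i\lambda_j(H)}\psi_{\infty,\zeta})$ decays faster than any exponential in $t$. Hence, for large $j$,
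\[
|u_j(q\,e_\zeta)|\le e^{-c\gamma t/2},\qquad\|\zeta-\zeta_j\|\le\delta t .
\]
Powers of $H$ are obtained by differentiating in $\zeta$ at the point $i\lambda_j+zt\eta-\rho$, which lies within $\delta t/2$ of $\zeta_j$. If $\eps\le\delta/(2\dim\fa)$, we can use Cauchy's estimate on a polydisc of radius $\eps t$. Since $\beta!\le(\eps t)^{|\beta|}$, the bound is not increased, and \eqref{E:step1} follows.

\smallskip
\emph{Step 2: Passage to small $z$.} Let $c'$ be the constant of Lemma \ref{L:hopf} for the radius $\delta/4$, and put $\tau=\min(1,c'c\gamma/16)$. By \eqref{E:norm}, we can fix $r$ so small that also $\eta(H)\le\tau$ on $\car v\cap\{\|y'\|\le r\}$.

Let $P_j$ be polynomials of degree at most $\eps t$, the moduli of whose coefficients add up to at most $e^{c\gamma t/4}$. Suppose that $[P]_Q\le p$, where $p\ge0$. The functions
\[
U_j(z)=t^{-1}\log\big|v_j\big(gPe^{zt\eta(H)}\big)\big|-\tau\re z-p
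\]
are subharmonic. By \eqref{E:carrier}, \eqref{E:g} and the choice of $r$, we have $U_j\le o(1)$ uniformly on the half disc $\{|z|\le2,\ \re z\ge0\}$. By \eqref{E:step1}, we have $U_j\le-c\gamma/4$ for $|z-z_j|\le\delta/4$. Lemma \ref{L:hopf} gives $U_j(\sigma)\le-4\tau\sigma+o(1)$. In other words,
\begin{equation}\label{E:step2}
\big[v,gPe^{\sigma t\eta(H)}\big]\le p-3\tau\sigma,\qquad0<\sigma\le c/2 .
\end{equation}

\smallskip
\emph{Step 3: Removal of a neighborhood of $o$.} Let $\chi$ be the cutoff for $\{\|H\|\le\tau/2\}$ of strength $\kappa$, where $\kappa>0$ is chosen below. Fix $\sigma\in(0,c/2]$ with
\[
\sigma\le\kappa,\qquad\sigma R_1\le\kappa\tau^2/8,\qquad2\tau\sigma\le\min(L,\eps,\kappa\tau^2/32).
\]
Let $\mathcal Q$ be the polydisc $\{|y_i|\le e(R+1)\}$. If $M$ is large, then $|\phi_j|\le e^{\tau\sigma t}$ on $\mathcal Q$ for large $j$. Put
\[
\Psi=\phi\,\chi\,e^{-\sigma t\eta(H)} .
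\]
Treating the sets $\|H\|\le\tau$ and $\|H\|\ge\tau$ separately and using \eqref{E:cutoff}, we find that $[\Psi]_Q\le2\tau\sigma$. Moreover, $|\Psi_j|\le e^{C\kappa t}$ on $\mathcal Q$.

Let $P_j$ be the Taylor polynomial of $\Psi_j$ at $0$ of degree $\lfloor\eps t\rfloor$. By Cauchy's estimates, the moduli of its coefficients add up to $O(e^{C\kappa t})$, and $[\Psi-P]_Q\le C\kappa-\eps$. We choose $\kappa$ so that $C\kappa<c\gamma/4$ and $(C+R_1)\kappa\le\eps/2$. Then \eqref{E:step2} applies with $p=2\tau\sigma$, while
\[
\big[v,g(\Psi-P)e^{\sigma t\eta(H)}\big]\le C\kappa-\eps+\sigma R_1\le-\eps/2 .
\]
It follows that $[v,g\chi\phi]\le-\tau\sigma$.

Finally, let $V=\{\|y'\|<r/4,\ \|H\|<\tau/4\}$. Since $1-g\chi=(1-g)+g(1-\chi)$, we have $[1-g\chi]_Q\le0$ and
\[
[1-g\chi]_{Q\cap\overline V}\le-\min(L,\kappa\tau^2/32)\le-2\tau\sigma .
\]
Therefore $[v,(1-g\chi)\phi]\le\max([\phi]_{\car v\setminus V},-\tau\sigma)$. This proves \eqref{E:goal} with $\kappa_0=\tau\sigma$. None of $r,\tau,\kappa,\sigma$ depends on $\phi$ or $M$, so the proof is complete.
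\end{proof}

\section{Supports and Singular Supports of Convolutions}\label{S:supp}

To use Proposition \ref{P:key}, we need to know that the functions $\eta(A)$ separate convex sets.

\begin{lemma}\label{L:sep}
Let $\Theta\subset\Pi$, let $\fb\subset\fa$ be nonempty, compact, convex and $W$-invariant, and let $Z\subset X$ be a compact convex set disjoint from $B=K\exp\fb\cdot o$. Then there are $k\in K_\Theta$ and a unit vector $\eta\in\fa^*$, with $\langle\eta,\alpha\rangle>0$ for $\alpha\in\Theta$, such that
\[
\max_{Y\cap kZ}\eta(A)<\min_{\fb}\eta .
\]
\end{lemma}
\begin{proof}
We may assume that $Y\cap Z\ne\emptyset$. Let $x_0$ be a point of $Y\cap Z$ closest to $B$. After rotating $Z$ by an element of $K_\Theta$, we have $x_0=\exp H_0\cdot o$. Let $H_1$ be the point of $\fb$ closest to $H_0$, and put $x_1=\exp H_1\cdot o$. Let $\eta$ be the unit vector with $H_\eta$ in the direction of $H_1-H_0$. Then
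\[
\eta(H_0)<\eta(H_1)=\min_\fb\eta .
\]
The reflections in the roots of $\Theta$ are realized in $K_\Theta$. So after a further rotation, $\langle\eta,\alpha\rangle\ge0$ for $\alpha\in\Theta$.

Since $A$ does not increase distances, \eqref{E:kostant} shows that $d(x_0,B)=d(x_0,x_1)$. Hence $x_0$ is also the point of $Y\cap Z$ closest to $x_1$. The gradient of $\eta(A)$ at $x_0$ points towards $x_1$, so it makes an angle of at least $\pi/2$ with every segment from $x_0$ into $Y\cap Z$.

The function $\eta(A)$ is concave on $Y$. Indeed, when all the $\langle\eta,\alpha\rangle$, $\alpha\in\Theta$, are positive, its negative is the Busemann function of the ray $\exp(sH_\eta)\cdot o$ in $Y$, and the general case follows by continuity. We conclude that $\eta(A)\le\eta(H_0)$ on $Y\cap Z$. The strict inequality in the lemma survives a small perturbation of $\eta$, which makes the $\langle\eta,\alpha\rangle$ positive.
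\end{proof}

\begin{proof}[Proof of Theorem \ref{T:supp}]
We may assume that $u$ and $\mu$ are nonzero. Take $\Theta=\Pi$, $\lambda_j=0$, $t_j=j$ and $u_j=u$, and let $\eta$ be a unit vector in the open positive chamber. By \eqref{E:ind}, condition \eqref{E:lower} holds with $z_j=1$ and $a=h(\eta)$. Proposition \ref{P:key} and Lemma \ref{L:car}(b) give
\begin{equation}\label{E:titch}
h(\eta)+\max_{\supp u}\eta(A)\le\max_{\supp(u*\mu)}\eta(A).
\end{equation}

We claim that $\eta(A)\le h(\eta)$ on $\supp\mu$. For $s>0$, define $\mu_s\in\E'_K(X)$ by $\Ab\mu_s=\sum_{w\in W}\delta_{swH_\eta}$. The distribution $\Ab\mu*\Ab\mu_s$, and hence also $\mu*\mu_s$, is supported in the ball of radius
\[
\max_{H\in\supp\Ab\mu}\|H+sH_\eta\|=s+h(\eta)+o(1),\qquad s\to\infty .
\]
Applying \eqref{E:titch} to the pair $(\mu,\mu_s)$ gives $s+\max_{\supp\mu}\eta(A)\le s+h(\eta)+o(1)$, which proves the claim.

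If $x\in\supp u\cdot\supp\mu$, then $x=n\exp H\cdot x'$, with $n\exp H\cdot o\in\supp u$ and $x'\in\supp\mu$. By the claim and \eqref{E:titch},
\[
\eta(A(x))=\eta(H)+\eta(A(x'))\le\max_{\supp(u*\mu)}\eta(A).
\]
Suppose that $x\notin\ch\supp(u*\mu)$. After translating $u$ we have $x=o$. After rotating $u$, Lemma \ref{L:sep} with $\fb=\{0\}$ provides an $\eta$ for which the last inequality fails. Thus $\supp u\cdot\supp\mu\subset\ch\supp(u*\mu)$. Since $\supp(u*\mu)\subset\supp u\cdot\supp\mu$, the theorem follows.
\end{proof}

For singular supports, we will use the following test for smoothness.

\begin{lemma}\label{L:smooth}
Let $u\in\E'(X)$, and let $\theta\in\E(X)$ be real valued. Suppose that for each large integer $p$ there is an $R_p$ such that
\begin{equation}\label{E:smooth}
\big|u\big(e^{t\theta}\,e_{i\lambda}(k^{-1}\,\cdot)\big)\big|\le1
\end{equation}
whenever $k\in K$, $\lambda\in\fa^*_+$, $\|\lambda\|\ge R_p$ and $p\log\|\lambda\|\le t\le4p\log\|\lambda\|$. Then $u$ is smooth on $\{\theta>0\}$.
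\end{lemma}
\begin{proof}
Let $\chi\in\D(X)$, with $\theta\ge\theta_0>0$ on $\supp\chi$, and fix $p$. For large $\xi\in\fs$, put $t=2p\log\|\xi\|$ and $f=\chi e^{-t\theta}e^{-i\langle\xi,y\rangle}$. By \eqref{E:inv},
\[
u\big(\chi e^{-i\langle\xi,y\rangle}\big)=\int_{\fa^*_+}\int_K\widetilde f(\lambda,k)\;u\big(e^{t\theta}e_{i\lambda}(k^{-1}\,\cdot)\big)\,dk\,|\mathbf c(\lambda)|^{-2}\,d\lambda .
\]
The second factor in the integrand is bounded by a fixed power of $\|\xi\|+\|\lambda\|$, depending on $p$.

Where $\|\lambda\|\le\|\xi\|^{1/2}$, integration by parts in $y$ gives $\widetilde f=O(\|\xi\|^{-n/2})$ for every $n$. Where $\|\lambda\|\ge\|\xi\|^2$, integration by parts with $\Delta^n$ gives $\widetilde f=O((\|\xi\|/\|\lambda\|)^{2n})=O(\|\lambda\|^{-n})$. So these two regions contribute a rapidly decreasing function of $\xi$.

In the remaining region \eqref{E:smooth} applies, and $\widetilde f=O(\|\xi\|^{-2p\theta_0})$. This region contributes $O(\|\xi\|^{C-2p\theta_0})$, with $C$ independent of $p$. As $p$ is arbitrary, $\chi u$ is smooth.
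\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sing}]
Write $\ch\ssupp\mu=K\exp\fb_0\cdot o$. Let $\fb$ and $Z$ be the closed $\eps$-neighborhoods of $\fb_0$ and of $\ch\ssupp(u*\mu)$, and let $B=K\exp\fb\cdot o$. By compactness, it suffices to prove for each $\eps>0$ that
\[
\ssupp u\subset E:=Z\cdot B^\vee .
\]
Multiplying $\mu$ by a $K$-invariant cutoff function, we may assume that $\supp\mu\subset B$. This changes $u*\mu$ by a smooth function. It also preserves invertibility, because the transform of a test function decreases rapidly on the logarithmic balls in the definition of slow decrease. By \eqref{E:kostant}, we now have $\supp\Ab\mu\subset\fb$.

Let $x_0\notin E$, and choose $r>0$ so that the analytic function $\theta=r^2-d(x_0,\cdot)^2$ is negative on $E$. It is enough to verify the hypothesis of Lemma \ref{L:smooth}. Suppose that it fails. Then there are integers $p_j\to\infty$ and triples $(\lambda_j^0,t_j,k_j)$, with $\lambda^0_j\in\fa^*_+$ and $p_j\le t_j/\log\|\lambda^0_j\|\le4p_j$, which violate \eqref{E:smooth}. We are free to take each $\|\lambda_j^0\|$ as large as we please.

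Write $u*\mu=f_1+f_2$, with $\supp f_1\subset Z$ and $f_2\in\D(X)$. Integration by parts in $H$ gives constants $C_n\ge1$ and a compact set $Q_0$ such that
\begin{equation}\label{E:parts}
\Big|\int_Xf_2(kx)\,e^{i\lambda(A(x))}\phi(x)\,dx\Big|\le C_n\|\lambda\|^{-n}\|\phi\|_{C^n(Q_0)}
\end{equation}
for all $k\in K$, $\phi\in\E(X)$ and real $\lambda$ with $\|\lambda\|\ge1$. We choose the triples so that
\begin{equation}\label{E:large}
\|\lambda_j^0\|\ge t_j^2,\qquad\|\lambda_j^0\|\ge2^n(n!)^2C_n\quad\text{for }n=p_j^2 .
\end{equation}

Passing to a subsequence, we may assume that $k_j\to k$, and that for each $\alpha\in\Pi$ the ratio $\langle\lambda^0_j,\alpha\rangle/t_j$ either is bounded or tends to infinity. Let $\Theta$ be the set of simple roots for which it is bounded. Let $\lambda_j$ be orthogonal to $\Theta$ and have the same inner products as $\lambda_j^0$ with the other simple roots. Then \eqref{E:lambda} holds, $\lambda_j^0-\lambda_j=O(t_j)$, and $\|\lambda_j\|\ge\|\lambda^0_j\|/2$ for large $j$. Let $u_j$ be the translate of $u$ by $k_j^{-1}$, and define $v$ and $w$ as in Proposition \ref{P:key}.

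Since $u$ has finite order and $\log\|\lambda_j\|=o(t_j)$, Cauchy's estimates show that $k^{-1}\supp u$ is a carrier of $v$. In the same way, $k^{-1}Z$ is a carrier of the part of $w$ coming from $f_1$. A test sequence satisfies $\|\phi_j\|_{C^n(Q_0)}\le e^{Ct_j}C^nn!$ for all $n$. So by \eqref{E:parts} and \eqref{E:large}, the contribution of $f_2$ to $w_j(\phi_j)$ is, for large $j$, at most
\[
e^{Ct_j}\|\lambda_j^0\|^{1-p_j^2}\le\exp\Big(t_j\Big(C-\frac{p_j^2-1}{4p_j}\Big)\Big).
\]
This decays faster than any exponential in $t_j$. Hence $\car w\subset k^{-1}Z$.

We claim that $\car v\subset k^{-1}E$. Otherwise there is a $g\in N\exp\fa$ such that $g\cdot o\in\car v$ and $g^{-1}k^{-1}Z$ is disjoint from $B$. Translate the $u_j$ by $g^{-1}$, and then by the element of $K_\Theta$ furnished by Lemma \ref{L:sep}. Each of these operations translates $v$ and $w$, up to factors of modulus one. We arrive at a situation in which
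\[
o\in\car v,\qquad\max_{Y\cap\car w}\eta(A)<a<a_0:=\min_\fb\eta
\]
for some $a\in\rr$. This contradicts Proposition \ref{P:key}, provided that \eqref{E:lower} holds for this $a$ and some $c$.

To verify \eqref{E:lower}, fix $M$ and put $t=Mt_j$. Slow decrease gives points $\zeta^0_j=i\lambda_j+o(t)$ with $\log|m(\zeta_j^0)|\ge-o(t)$. The subharmonic functions
\[
U_j(z)=t^{-1}\log|m(\zeta_j^0+tz\eta)|-a\re z
\]
thus satisfy $U_j(0)\ge-o(1)$. On the unit circle, \eqref{E:PW} shows that $U_j\le-(a_0-a)|\re z|+o(1)$ where $\re z\le0$, and $U_j\le C\re z+o(1)$ where $\re z\ge0$. Here $C>0$ is independent of $M$. Choose $c\in(0,1)$ with $Cc<(a_0-a)/\pi$. If $U_j\le0$ on the arc $\re z\ge c$, then the mean of $U_j$ over the circle is at most $Cc-(a_0-a)/\pi+o(1)$, which is impossible for large $j$. So $U_j(z_j)>0$ at some point $z_j$ of this arc. This gives \eqref{E:lower} with $\zeta_j=\zeta_j^0+tz_j\eta$, and proves the claim.

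Finally, consider the test sequence $\phi_j=e^{t_j\theta\circ k_j}\,e_{i(\lambda_j^0-\lambda_j)}$. Since $[\phi]_{k^{-1}E}\le\max_E\theta<0$, the claim implies that $v_j(\phi_j)\to0$. But $|v_j(\phi_j)|$ is the left hand side of \eqref{E:smooth} for the $j$-th triple, and so exceeds $1$. This contradiction completes the proof.
\end{proof}

\section{Surjectivity of Convolution Operators}\label{S:surj}

The passage from Theorems \ref{T:supp} and \ref{T:sing} to solvability in $\D'$ is H\"ormander's argument (\cite{Ho62}, \cite[\S10.7]{Ho2}). Since it is stated there for $\rr^n$, we give the proof in our setting.

\begin{proposition}\label{P:embed}
Let $\mu\in\E'_K(X)$ be invertible. Suppose either that $\Omega=X$, or that $\Omega$ is open and convex and $\supp\mu=\{o\}$. Then for each continuous seminorm $p$ on $\D(\Omega)$ there is a continuous seminorm $q$ on $\D(\Omega)$ with $p(\phi)\le q(c_\mu\phi)$ for all $\phi\in\D(\Omega)$.
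\end{proposition}
\begin{proof}
For compact $F\subset\Omega$, the set $(\ch F)\cdot(\ch\supp\mu)^\vee$ is a compact subset of $\Omega$, by Lemma \ref{L:oka}. So Theorems \ref{T:supp} and \ref{T:sing} provide two exhaustions $(E_n)$ and $(F_n)$ of $\Omega$ by compact sets, each set contained in the interior of the next, such that for $u\in\E'(\Omega)$,
\begin{equation}\label{E:convexity}
\begin{aligned}
\supp c_\mu u\subset F_n&\ \Longrightarrow\ \supp u\subset E_n,\\
\ssupp c_\mu u\subset F_n&\ \Longrightarrow\ \ssupp u\subset E_n .
\end{aligned}
\end{equation}
We may take $E_n=F_n=\emptyset$ for $n=0,1$, and we may assume that $p$ dominates the $L^2$ norm.

We construct continuous seminorms $q_n$ with $p(\phi)\le q_n(c_\mu\phi)$ for $\phi\in\D(E_n)$, beginning with $q_1=0$. Given $q_n$, we claim that one can take $q_{n+1}=(1+2^{-n})q_n+r_n$, for some continuous seminorm $r_n$ on $\E(\Omega\setminus F_{n-1})$. If not, there are $\phi_i\in\D(E_{n+1})$ with
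\[
p(\phi_i)=1,\qquad q_n(c_\mu\phi_i)\le(1+2^{-n})^{-1},\qquad c_\mu\phi_i\to0\ \text{ in }\E(\Omega\setminus F_{n-1}).
\]

The functions $u\in L^2(E_{n+1})$ for which $c_\mu u$ is smooth outside $F_{n-1}$ form a Fr\'echet space, in which the $\phi_i$ are bounded. By \eqref{E:convexity} and the Closed Graph Theorem, restriction maps this space continuously into $\E(\Omega\setminus E_{n-1})$. So the $\phi_i$ are relatively compact in $\E(\Omega\setminus E_{n-1})$. Any weak $L^2$ limit point $u$ of the $\phi_i$ has $\supp c_\mu u\subset F_{n-1}$, and hence vanishes outside $E_{n-1}$. Thus $\phi_i\to0$ in $\E(\Omega\setminus E_{n-1})$.

Take $\chi\in\D(E_n)$ equal to $1$ near $E_{n-1}$. Then $(1-\chi)\phi_i\to0$ in $\D(\Omega)$, and
\[
1=\lim p(\chi\phi_i)\le\limsup q_n(c_\mu(\chi\phi_i))\le(1+2^{-n})^{-1},
\]
a contradiction. This proves the claim.

On $\D(F_l)$ we have $r_n=0$ for $n>l$. Therefore $q=\lim q_n$ is a continuous seminorm on $\D(\Omega)$, and it has the required property.
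\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
As noted in Section \ref{S:main}, (a), (b) and (d) are equivalent. Proposition \ref{P:embed} shows that (a) implies (e). If (e) holds and $T\in\D'(X)$, then the linear form $c_\mu\phi\mapsto T(\phi)$ is continuous. By the Hahn--Banach Theorem it extends to a distribution $S$, and $c_{\check\mu}S=T$. Thus (e) for $\mu$ implies (c) for $\check\mu$. Clearly (c) implies (d). Since (a) is unchanged when $\mu$ is replaced by $\check\mu$, all five conditions are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:domains}]
Recall that a continuous linear map of Fr\'echet spaces is surjective if and only if its adjoint is injective and has weak* closed range (\cite[Ch.~IV, 7.7]{Sch}).

Suppose that $\mu$ is invertible. Since $c_\mu\E(X)=\E(X)$, the operator $c_{\check\mu}$ is injective on $\E'(X)$ and has weak* closed range there. If $u\in\E'(X)$ and $\supp(u*\check\mu)\subset\Omega$, then Theorem \ref{T:supp} and Lemma \ref{L:oka} give $\supp u\cdot\supp\check\mu\subset\Omega$. This means that $\supp u\subset\Omega_\mu$. Hence
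\[
c_{\check\mu}\E'(\Omega_\mu)=\E'(\Omega)\cap c_{\check\mu}\E'(X),
\]
which is weak* closed in $\E'(\Omega)$. So $c_\mu\E(\Omega)=\E(\Omega_\mu)$. This also proves the first statement in (b). The second follows from Proposition \ref{P:embed}, applied to the adjoint of $D$, and the Hahn--Banach Theorem.

Conversely, suppose that $c_\mu\E(\Omega)=\E(\Omega_\mu)$, so that in particular $\mu\neq0$. We may assume that $\Omega_\mu$ contains the closed ball $\overline B_\eps(o)$. Given $f\in\E(X)$, solve $c_\mu S=f$ on $\Omega_\mu$. For $\phi\in\D(\overline B_\eps(o))$ we then have $|\int f\phi|=|\int S\,c_{\check\mu}\phi|\le C_f\sup|c_{\check\mu}\phi|$. By the Banach--Steinhaus Theorem, $C_f$ can be taken to be a continuous seminorm of $f$. Take $f=e_{-i\xi}$ with $\xi\in\fa^*$, and let $\phi$ be $K$-invariant. Using \eqref{E:inv}, we get
\begin{equation}\label{E:apriori}
|\widetilde\phi(\xi)|\le C(1+\|\xi\|)^C\int_{\fa^*}|\widetilde\phi(\lambda)\,\widetilde\mu(-\lambda)|\,(1+\|\lambda\|)^C\,d\lambda .
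\end{equation}

We test this on peak functions of the kind used in \cite{Ehr} and \cite{GWK}. Let $\Phi$ be the Fourier transform of a radial test function on $\fa$ supported in the ball of radius $\eps$, with $0\le\Phi\le1$ on $\fa^*$ and $\Phi(0)=1$. Choose $R_0$ so that $\Phi(\lambda)\le1/e$ for real $\lambda$ with $\|\lambda\|\ge R_0$. For each integer $n\ge1$, the Paley--Wiener theorem gives a $K$-invariant $\phi\in\D(\overline B_\eps(o))$ with
\[
\widetilde\phi(\lambda)=\sum_{w\in W}\Phi\big((\lambda-w\xi)/n\big)^n .
\]
Here $\widetilde\phi(\xi)\ge1$. Since $\widetilde\mu$ is $W$-invariant and of polynomial growth on $\fa^*$, \eqref{E:apriori} yields
\[
1\le C_1(n+\|\xi\|)^{C_1}\Big(e^{-n}+\sup_{\|\lambda-\xi\|\le R_0n}|\widetilde\mu(-\lambda)|\Big),
\]
with $C_1$ independent of $n$ and $\xi$. Taking $n=\lceil(C_1+1)\log\|\xi\|\rceil$ gives the slow decrease condition for large $\xi$. For bounded $\xi$, it holds after increasing the constant, because $\widetilde\mu$ is not identically zero.
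\end{proof}

\begin{remark}
Part (a) of Theorem \ref{T:domains} does not hold with $\D'$ in place of $\E$. Let $\mu=\delta_o+f$, where $f\ne0$ is a $K$-invariant test function, and let $\Omega$ be a large ball. Then $\mu$ is invertible and $\Omega_\mu$ is relatively compact in $\Omega$. For $S\in\D'(\Omega)$, the distribution $c_\mu S$ differs from $S$ by a smooth function on $\Omega_\mu$, and so has finite order there. Thus $c_\mu\D'(\Omega)\ne\D'(\Omega_\mu)$.
\end{remark}

\begin{remark}
Right convolution with an arbitrary $\mu\in\E'(X)$ coincides with convolution with its $K$-average $\mu^\natural$ (see \cite[\S2]{GWK}). Theorem \ref{T:main} therefore shows that $c_\mu\D'(X)=\D'(X)$ if and only if $(\mu^\natural)^\sim$ is slowly decreasing. It also shows that the mean value operators $M^xf(g\cdot o)=\int_Kf(gk\cdot x)\,dk$ are surjective on $\D'(X)$ whenever they are surjective on $\E(X)$. By \cite{CGK}, this is the case for all $x$ if $X$ has rank one or $G$ is complex.
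\end{remark}

\end{document}
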